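\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{MainA}{Theorem~\ref{th:main}}
\newtheorem*{MainB}{Theorem~\ref{th:homog}(b)}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\cc}{\mathfrak c}
\newcommand{\gal}{\mathfrak{gal}}
\newcommand{\rec}{\nabla^{\rm rec}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Alb}{Alb}
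\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}

\title{Parallelisms, Periods and Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a rational parallelism is isogenous to an algebraic group, with no assumption on its Lie algebra. Beyond the Galois group of the reciprocal connection there is exactly one further obstruction, an integer computed from periods. We also classify up to isogeny the parallelisms with finite Galois group, extend the criterion to all transitive finite-dimensional Lie algebras of rational vector fields, and express the new obstruction by reduction modulo primes.

\medskip
\noindent\emph{Key words:} parallelism; isogeny; differential Galois theory; quasi-Albanese variety; $p$-curvature

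\noindent\emph{Mathematics Subject Classification:} 53C05; 14L10; 14E05; 12H05
\end{abstract}

\section{Introduction}

This article is about recognizing algebraic groups from their infinitesimal data. The invariant vector fields of an algebraic group form a parallelism, and so do their pull-backs by a generically finite map. Given a variety $M$ with a rational parallelism $\omega$ of type $\g$, we ask whether it arises in this way after a finite covering, that is, whether it is \emph{isogenous} to an algebraic group.

Bl\'azquez-Sanz and Casale \cite[Theorem~4.6]{BC} answered this question when $\g$ is centerless. The infinitesimal symmetries of $\omega$ are the horizontal sections of a linear connection $\rec$, and $(M,\omega)$ is isogenous to an algebraic group if and only if the Lie algebra $\gal(\rec)$ of its Galois group is zero. They observed that this fails for abelian $\g$. Their results on homogeneous varieties \cite[Theorem~5.12]{BC} were pursued by Casale, Loray, Pereira and Touzet \cite{CLPT} for primitive Lie algebras, and for complete ones with self-normalizing isotropy. Arenas Tirado, Bl\'azquez-Sanz and Casale \cite{ABC} recently extended the Galois criterion to transitive finite-dimensional Lie pseudogroups, again under hypotheses on the Lie algebra. There is also a nonlinear criterion of Malgrange, recalled in \cite[Remark~4.10]{BC}, which presupposes the knowledge of the leaves of a foliation of $M\times M$.

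At the opposite extreme, a parallelism of a curve is a single $1$-form, and $\rec$ carries no information. This case has been studied by means of residues and Jacobians by Rosenlicht \cite{Ro}, Hrushovski and Itai \cite{HI}, and Noordman, van der Put and Top \cite{NPT}. The underlying idea, that closed rational $1$-forms are pull-backs of invariant forms on commutative algebraic groups, is found in Serre \cite{Se} and Faltings--W\"ustholz \cite{FW}. We apply it to the part of $\omega$ that the adjoint representation does not see.

Section~\ref{s:par} sets up the notation. In Section~\ref{s:per} we assume $\gal(\rec)=\{0\}$. On a finite covering $U$, the monodromy of $\omega$ is then central. It singles out a semi-abelian variety $S$, the smallest quotient of the quasi-Albanese variety of $U$ that carries this monodromy. The \emph{defect} $\delta(M,\omega)$ counts the invariant forms of $S$ whose pull-backs are not constant linear combinations of the components of $\omega$. It vanishes exactly when the vector fields of the parallelism project to invariant vector fields on $S$. Section~\ref{s:iso} contains the main result.

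\begin{MainA}
Let $\g$ be any finite-dimensional complex Lie algebra and $\omega$ a rational parallelism of type $\g$ on $M$. The following statements are equivalent:
\begin{itemize}\itemsep=0pt
\item[$(1)$] $(M,\omega)$ is isogenous to an algebraic group;
\item[$(2)$] $\gal(\rec)=\{0\}$ and $\delta(M,\omega)=0$;
\item[$(3)$] $\omega$ is the pull-back of the Maurer--Cartan form by a dominant rational map $M\dashrightarrow\Gamma\backslash G$, where $G$ is an algebraic group with Lie algebra $\g$ and $\Gamma$ is a finite subgroup isomorphic to $\Gal(\rec)$.
\end{itemize}
\end{MainA}

The defect is zero for centerless $\g$, which gives back the theorem of \cite{BC}. For every other Lie algebra of an algebraic group it takes all values in $\mathbf N$ (Proposition~\ref{p:sharp}). When it is positive, $M$ is isogenous to a subvariety of codimension $\delta$ in an essentially unique algebraic group. This classifies up to isogeny all parallelisms with $\gal(\rec)=\{0\}$ (Theorem~\ref{th:class}).

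In Section~\ref{s:hom} we attach to any transitive finite-dimensional Lie algebra $\s$ of rational vector fields on $M$ a Galois group $\Gal(M,\s)$ and a parallelized variety $(P,\cc)$. The hypotheses of \cite[Theorem~5.12]{BC} can then be replaced by a necessary and sufficient condition.

\begin{MainB}
$(M,\s)$ is isogenous to a homogeneous space if and only if $\dim\Gal(M,\s)=\dim\s-\dim M$ and $\delta(P,\cc)=0$. The second condition follows from the first if $\s$ is centerless.
\end{MainB}

The same theorem decides when $\s$ is, up to isogeny, merely contained in the Lie algebra of an algebraic group action.

Section~\ref{s:arith} treats parallelisms defined over number fields. Using a theorem of Bost, we show that the condition $\delta=0$ can be replaced by stability under $p$-th powers for almost all $p$. For solvable $\g$ this stability alone characterizes algebraic groups up to isogeny. We do not prove the last statement for all $\g$; we show that it is equivalent to Grothendieck's $p$-curvature conjecture over number fields. Appendix~\ref{app} lists the facts on semi-abelian varieties that we use.

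\section{Parallelisms and their primitives}\label{s:par}

Varieties are irreducible and defined over $\C$. Algebraic groups need not be affine. The left invariant Maurer--Cartan form of a group $G$ is denoted by $\theta_G$, or $\theta$. For holomorphic maps $f$, $g$ from a connected manifold to $G$ we have
\[
(fg)^*\theta=\Ad(g)^{-1}f^*\theta+g^*\theta ,
\]
and $f^*\theta=g^*\theta$ if and only if $g=cf$ with $c\in G$ constant. If $f^*\theta$ takes values in a subalgebra and $f(x_0)=1$, then $f$ takes values in the corresponding connected analytic subgroup \cite[Chapter~3]{Sh}. If $\xi$ is a vector-valued $1$-form, $\langle\xi\rangle$ is the complex vector space spanned by its components. We fix a finite-dimensional Lie algebra $\g$, with center $\z$.

\subsection{Covers and primitives}

\begin{Definition}
A \emph{rational parallelism} of type $\g$ on $M$ is a rational $\g$-valued $1$-form $\omega$ that satisfies $\dd\omega+\frac12[\omega,\omega]=0$ and gives an isomorphism $T_xM\to\g$ at a general point $x$. Its vector fields are the $\omega^{-1}(A)$, $A\in\g$.
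\end{Definition}

By a \emph{cover} of $(M,\omega)$ we mean an \'etale morphism, not necessarily surjective, from an affine variety $U$ to the smooth open set where $\omega$ is regular and invertible. We choose a base point $x_0\in U$ and keep the letter $\omega$ for the pull-back. Any two covers are dominated by a third. Two parallelisms of type $\g$ are \emph{isogenous} if they have a common cover on which the two forms agree. We say that $(M,\omega)$ is isogenous to an algebraic group if it is isogenous to $(G,\theta_G)$ for some connected algebraic group $G$ and some identification $\Lie G\simeq\g$.

\begin{Definition}
A \emph{primitive} of $\omega$ on a cover $U$ is a triple $(G,\pi,f)$, where $G$ is a connected algebraic group, $\pi\colon\Lie G\to\g$ is a Lie algebra morphism, and $f\colon U\to G$ is a morphism with $f(x_0)=1$ and
\[
\omega=\pi\circ f^*\theta_G .
\]
Its dimension is that of $G$.
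\end{Definition}

Note that $\pi$ is surjective and $f$ is an immersion. The condition $f(x_0)=1$ can always be reached by a left translation. Thus $(M,\omega)$ is isogenous to an algebraic group if and only if it has a primitive of dimension $\dim\g$.

\subsection{The reciprocal connection}

The reciprocal connection is the flat connection on $TM$ such that $\rec_XY=[X,Y]$ whenever $X$ is a vector field of the parallelism \cite[Lemma~3.2]{BC}. In the trivialization given by $\omega$ it is $\dd+\ad\omega$. Its fundamental matrices are the inverses of the solutions $a$, with values in $\GL(\g)$, of
\begin{equation}\label{eq:adj}
a^{-1}\dd a=\ad\omega .
\end{equation}
A cover $U$ is \emph{splitting} if \eqref{eq:adj} has a regular solution on $U$; we normalize it by $a(x_0)=1$. Splitting covers exist if and only if $\gal(\rec)=\{0\}$. In that case $\Gamma=\Gal(\rec)\subset\GL(\g)$ is finite, and the graph of $a$ over an affine open subset of $M$ is a splitting cover. This \emph{Picard--Vessiot cover} is Galois with group $\Gamma$, and $a\circ\gamma=\gamma a$ for $\gamma\in\Gamma$ \cite[Appendix~A]{BC}.

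\begin{Lemma}\label{l:split}
If $\omega$ has a primitive on $U$, then $U$ is a splitting cover.
\end{Lemma}

\begin{proof}
The ideal $\ker\pi$ is stable under $\Ad G$. Hence $G$ acts on $\g=\Lie G/\ker\pi$ by a representation $\rho$ with derivative $\ad\circ\pi$, and $a=\rho\circ f$ solves \eqref{eq:adj}.
\end{proof}

\subsection{Algebraic Lie algebras}

\begin{Lemma}\label{l:gen}
Let $f\colon U\to G$ be a morphism from a smooth variety to an algebraic group, with $f(x_0)=1$. The subgroup $G'$ generated by $f(U)$ is closed and connected, and $\Lie G'$ is the subalgebra generated by the values of $f^*\theta$.
\end{Lemma}

\begin{proof}
The first assertion is \cite[Proposition~2.2]{Bo}. Let $\mathfrak l$ be the subalgebra generated by the values of $f^*\theta$, and $L$ the connected analytic subgroup with Lie algebra $\mathfrak l$. Then $f(U)\subset L$, so $G'\subset L$. Also $\mathfrak l\subset\Lie G'$, so $L\subset G'$. An immersed subgroup of smaller dimension has measure zero, and therefore $\mathfrak l=\Lie G'$.
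\end{proof}

Applied to a solution of \eqref{eq:adj}, the lemma shows that \emph{if $\gal(\rec)=\{0\}$, then $\ad\g$ is the Lie algebra of a connected algebraic subgroup $\bar G\subset\Aut(\g)$, and $a$ takes values in $\bar G$}. The next lemma is a form of a theorem of Goto \cite{Go}.

\begin{Lemma}\label{l:goto}
Assume that $\ad\g$ is the Lie algebra of a connected algebraic subgroup $\bar G\subset\Aut(\g)$. There is a connected linear algebraic group $G_0$ with Lie algebra $\g$ such that $\Ad\colon G_0\to\bar G$ has kernel the vector group $\exp\z\simeq\z$, and has a section $\sigma$, as a morphism of varieties, with $\sigma(1)=1$.
\end{Lemma}

\begin{proof}
Write $\bar G=R\ltimes\bar N$ with $R$ reductive and $\bar N$ unipotent. The surjection $\ad\colon\g\to\Lie\bar G$ is $R$-equivariant, so it has an $R$-equivariant linear section $j$. Differentiating the equivariance gives $j[X,Y]=X(jY)=[jX,jY]$ for $X\in\Lie R$ and $Y\in\Lie\bar G$. The ideal $\mathfrak n=\ad^{-1}(\Lie\bar N)$ is a central extension of a nilpotent Lie algebra, so it is nilpotent, and $\g=j(\Lie R)\ltimes\mathfrak n$.

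Let $N$ be the unipotent group with Lie algebra $\mathfrak n$, with its induced action of $R$, and put $G_0=R\ltimes N$. The adjoint representation is the identity on $R$ and sends $\exp Y\in N$ to $\exp(\ad Y)\in\bar N$. Its kernel is therefore $\exp\z$. A section is $\sigma(r\exp Y)=r\exp(jY)$, for $r\in R$ and $Y\in\Lie\bar N$.
\end{proof}

\section{Periods of a parallelism}\label{s:per}

In this section $\gal(\rec)=\{0\}$ and $U$ is a splitting cover.

\subsection{Central monodromy}

Let $\widetilde G$ be the simply connected complex Lie group with Lie algebra $\g$. On the universal covering of $U$ there is a unique holomorphic map $D$ to $\widetilde G$ with $D^*\theta=\omega$ and with value $1$ at the base point. The monodromy $\mu\colon\pi_1(U,x_0)\to\widetilde G$ is defined by $D\circ\gamma=\mu(\gamma)D$.

The map $\Ad\circ D$ solves \eqref{eq:adj}, so it equals $a$ and is single-valued. Hence $\mu$ takes values in the center $Z(\widetilde G)$, and induces a linear map
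\[
\mu_\Q\colon\ H_1(U,\Q)\to Z(\widetilde G)\otimes_\Z\Q .
\]

\begin{Lemma}\label{l:mon}\
\begin{itemize}\itemsep=0pt
\item[$(a)$] If $(G,\pi,f)$ is a primitive on $U$, the kernel of $f_*\colon H_1(U,\Q)\to H_1(G,\Q)$ is contained in $\ker\mu_\Q$.
\item[$(b)$] There is a morphism $f_0\colon U\to G_0$ with $f_0(x_0)=1$ such that $\eta=\omega-f_0^*\theta$ takes values in $\z$. For any such $f_0$, the form $\eta$ is closed and its periods vanish on $\ker\mu_\Q$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Integrate $\pi$ to a morphism $\tilde\pi$ from the universal covering group of $G$ to $\widetilde G$. Then $D$ is the composition of the lift of $f$ with $\tilde\pi$. So $\mu=\tilde\pi\circ f_*$, where $\pi_1(G)=H_1(G,\Z)$ is seen as a subgroup of the covering group.

(b) Take $f_0=\sigma\circ a$. Then $\ad(f_0^*\theta)=a^{-1}\dd a=\ad\omega$, so $\eta$ takes values in $\z$. For any such $f_0$ we have $[\omega,\omega]=[f_0^*\theta,f_0^*\theta]$, and the two Maurer--Cartan equations give $\dd\eta=0$. Let $q_0\colon\widetilde G\to G_0$ be the covering map. Both $q_0\circ D$ and $f_0\exp\int_{x_0}\eta$ pull $\theta$ back to $\omega$, and they agree at the base point. So they are equal, and
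\begin{equation}\label{eq:per}
q_0(\mu(\gamma))=\exp\int_\gamma\eta .
\end{equation}
Since $\exp\z\subset G_0$ is a vector group, $\int_\gamma\eta=0$ whenever $\mu(\gamma)$ has finite order.
\end{proof}

\subsection{The period variety and the defect}

Let $\alb_U\colon U\to\Alb U$ be the quasi-Albanese map. It identifies $H_1(U,\Q)$ with $H_1(\Alb U,\Q)$, by (A1) in Appendix~\ref{app}. Consider the connected algebraic subgroups $C\subset\Alb U$ such that $H_1(C,\Q)\subset\ker\mu_\Q$. By (A2) the sum of two of them is again one of them, so there is a largest one, $B$.

\begin{Definition}\label{d:defect}
The \emph{period variety} of $\omega$ is the semi-abelian variety $S=\Alb U/B$. Let $\alpha\colon U\to S$ be the map induced by $\alb_U$, and $\Lambda=\langle\alpha^*\theta_S\rangle$. The \emph{defect} of the parallelism is
\[
\delta(M,\omega)=\dim\Lambda-\dim\big(\Lambda\cap\langle\omega\rangle\big).
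\]
\end{Definition}

Since $\alpha(U)$ generates $S$, Lemma~\ref{l:gen} gives $\dim\Lambda=\dim S$. The defect vanishes if and only if $\alpha^*\theta_S(X)$ is constant for every vector field $X$ of the parallelism.

\begin{Lemma}
The defect, and the period variety up to isogeny, depend only on the isogeny class of $(M,\omega)$.
\end{Lemma}

\begin{proof}
Changing the base point does not change $\mu_\Q$, and translates $\alpha$. It is then enough to compare $U$ with a cover $h\colon U'\to U$. We have $\mu'_\Q=\mu_\Q\circ h_*$, and $\Alb(h)$ is surjective because $h$ is dominant. By (A2), a connected subgroup of $\Alb U'$ lies in $B'$ if and only if its image lies in $B$. So $B'$ is the identity component of the preimage of $B$. Hence $S'\to S$ is an isogeny and $\Lambda'=h^*\Lambda$.
\end{proof}

\begin{Remark}
In the language of \cite[Section~10.1]{De}, $H^1(S,\Q)$ is the smallest rational mixed Hodge substructure of $H^1(U,\Q)$ that contains the annihilator of $\ker\mu_\Q$. The space $\Lambda$ consists of the logarithmic forms whose classes lie in its complexification. We will not use this description.
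\end{Remark}

\subsection{Examples}

\begin{Example}
Let $\g$ be abelian and $\omega=\dd h+\sum_{j=1}^mA_j\,\dd u_j/u_j$. Here $h$ is a rational map to $\g$, the $A_j\in\g$ are linearly independent over $\Q$, and the rational functions $u_j$ are multiplicatively independent modulo constants. Then $\ker\mu_\Q$ is the kernel of the map induced on homology by $(u_j)\colon U\to\mathbf G_m^m$. So $S$ is isogenous to $\mathbf G_m^m$ and $\Lambda$ is spanned by the $\dd u_j/u_j$. The defect is zero if and only if each of these forms lies in $\langle\omega\rangle$. On a curve this means that $\omega=\dd h$ or $\omega=c\,\dd u/u$, the alternative that appears in \cite{Ro}.
\end{Example}

\begin{Example}
Let $\omega\ne0$ be a holomorphic form on a projective curve of genus $g$ with simple Jacobian $J$. The monodromy factors through $H_1(J,\Z)$ and is infinite. So $S$ is isogenous to $J$, and $\delta=g-1$.
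\end{Example}

\begin{Example}\label{ex:heis}
Let $\g=\langle A_1,\dots,A_4\rangle$, the only nonzero bracket being $[A_1,A_2]=A_3$. Let $E$ be the elliptic curve $v^2=4u^3-g_2u-g_3$. On $E\times\C^3$ consider
\[
\omega=A_1\,\dd x+A_2\,\dd y+A_3\Big(\dd z-x\,\dd y+\frac{u\,\dd u}{v}\Big)+A_4\,\kappa,\qquad \kappa\in\Big\{\frac{\dd u}{v},\ \dd u\Big\}.
\]
The group $G_0$ is unipotent, $\Gal(\rec)$ is trivial, and we may take $\eta=A_3\,u\,\dd u/v+A_4\kappa$. This form has no residues and is not exact. By \eqref{eq:per}, $S$ is isogenous to $E$, so $\Lambda=\C\,\dd u/v$. Hence $\delta=0$ for $\kappa=\dd u/v$, and $\delta=1$ for $\kappa=\dd u$.
\end{Example}

\section{Isogenies with algebraic groups}\label{s:iso}

\subsection{Primitives of smallest dimension}

Let $U$ be a splitting cover. The form
\[
\omega^\sharp=(\omega,\alpha^*\theta_S)
\]
takes values in the direct sum of Lie algebras $\g\oplus\Lie S$. Let $\g^\sharp$ be the linear span of its values, and $\pr\colon\g^\sharp\to\g$ the first projection.

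\begin{Lemma}\label{l:sharp}
The space $\g^\sharp$ is a Lie subalgebra of dimension $\dim\g+\delta(M,\omega)$, and $\pr$ is surjective with central kernel.
\end{Lemma}

\begin{proof}
The dimension of $\g^\sharp$ is that of $\langle\omega^\sharp\rangle=\langle\omega\rangle+\Lambda$, which is $\dim\g+\delta$. Let $(\lambda,\nu)$ be a linear form that vanishes on $\g^\sharp$. Then $\lambda\circ\omega=-\nu\circ\alpha^*\theta_S$ is closed, so $\lambda\circ[\omega,\omega]=0$, and $\lambda$ vanishes on $[\g,\g]$. Thus $\g^\sharp$ contains the derived algebra of $\g\oplus\Lie S$, and is a subalgebra. Finally $\pr$ is onto because $\omega$ is, and its kernel lies in $\Lie S$.
\end{proof}

\begin{Proposition}\label{p:exist}
There are a connected algebraic group $G^\sharp$ with Lie algebra $\g^\sharp$ and a morphism $f^\sharp\colon U\to G^\sharp$ such that $f^\sharp(x_0)=1$ and $(f^\sharp)^*\theta=\omega^\sharp$. In particular $(G^\sharp,\pr,f^\sharp)$ is a primitive of $\omega$.
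\end{Proposition}

\begin{proof}
Write $\omega=f_0^*\theta+\eta$ as in Lemma~\ref{l:mon}(b). The periods of $\eta$ vanish on $H_1(B,\Q)$. By (A2), its class in $H^1(U,\z)$ is therefore $\alpha^*c$ for some $c\in H^1(S,\z)$.

Let $q\colon S^\natural\to S$ be the extension of $S$ by a vector group $V$ given by (A4). There is a linear map $r\colon\Lie S^\natural\to\z$ such that $q^*c$ is the class of $r\circ\theta_{S^\natural}$. As $U$ is affine, every $V$-torsor over $U$ is trivial. So $\alpha$ lifts to a morphism $\beta\colon U\to S^\natural$ with $\beta(x_0)=0$. The closed form $\eta-r\circ\beta^*\theta$ has no periods. By (A5),
\[
\eta=r\circ\beta^*\theta+\dd h
\]
for a regular map $h\colon U\to\z$ with $h(x_0)=0$. Define
\[
F=(f_0\exp h,\ \beta)\colon\ U\to G_0\times S^\natural,\qquad\text{so that}\qquad F^*\theta=(f_0^*\theta+\dd h,\ \beta^*\theta).
\]
Since $r$ has central values, the surjection
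\[
\Phi\colon\ \g\oplus\Lie S^\natural\to\g\oplus\Lie S,\qquad(X,Y)\mapsto\big(X+rY,\ \dd q(Y)\big),
\]
is a morphism of Lie algebras. It satisfies $\Phi\circ F^*\theta=\omega^\sharp$.

The kernel of $\Phi$ is $\{(-rY,Y)\colon Y\in\Lie V\}$. A linear map between vector groups is an algebraic homomorphism, so this kernel is the Lie algebra of a closed central subgroup $V'\subset\exp\z\times V$. The algebraic group $G_1=(G_0\times S^\natural)/V'$ has Lie algebra $\g\oplus\Lie S$, and $F$ induces $f^\sharp\colon U\to G_1$ with $(f^\sharp)^*\theta=\omega^\sharp$. Let $G^\sharp$ be the subgroup generated by $f^\sharp(U)$. By Lemmas~\ref{l:gen} and~\ref{l:sharp} it is algebraic, with Lie algebra $\g^\sharp$.
\end{proof}

\begin{Proposition}\label{p:lower}
For every primitive $(G,\pi,f)$ on $U$ there is a morphism of Lie algebras $\Psi=(\pi,\psi)\colon\Lie G\to\g\oplus\Lie S$ such that $\omega^\sharp=\Psi\circ f^*\theta$. In particular $\dim G\ge\dim\g+\delta(M,\omega)$.
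\end{Proposition}

\begin{proof}
Let $C$ be the identity component of the kernel of $\Alb(f)\colon\Alb U\to\Alb G$. By (A1), $H_1(C,\Q)$ lies in the kernel of $f_*$. By Lemma~\ref{l:mon}(a), $C\subset B$. Hence the derivative of $\Alb U\to S$ can be written $\tau\circ\dd\Alb(f)$, for a linear map $\tau\colon\Lie\Alb G\to\Lie S$.

By (A3), $\alb_G$ is a homomorphism. So $\psi=\tau\circ\dd\alb_G$ is a morphism of Lie algebras. The identity $\Alb(f)\circ\alb_U=\alb_G\circ f$ gives $\alpha^*\theta_S=\psi\circ f^*\theta$. The image of $\Psi$ then contains $\g^\sharp$, and the inequality follows from Lemma~\ref{l:sharp}.
\end{proof}

Together with Lemma~\ref{l:split}, the two propositions give the following.

\begin{Corollary}\label{c:min}
A rational parallelism has a primitive if and only if $\gal(\rec)=\{0\}$. In that case the smallest dimension of a primitive is $\dim\g+\delta(M,\omega)$, and it is attained on every splitting cover.
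\end{Corollary}

\subsection{The criterion}

\begin{Theorem}\label{th:main}
Let $\g$ be any finite-dimensional complex Lie algebra and $\omega$ a rational parallelism of type $\g$ on $M$. The following statements are equivalent:
\begin{itemize}\itemsep=0pt
\item[$(1)$] $(M,\omega)$ is isogenous to an algebraic group;
\item[$(2)$] $\gal(\rec)=\{0\}$ and $\delta(M,\omega)=0$;
\item[$(3)$] $\omega$ is the pull-back of the Maurer--Cartan form by a dominant rational map $M\dashrightarrow\Gamma\backslash G$, where $G$ is an algebraic group with Lie algebra $\g$ and $\Gamma$ is a finite subgroup isomorphic to $\Gal(\rec)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Corollary~\ref{c:min} gives (1)$\Leftrightarrow$(2). For (3)$\Rightarrow$(1), take a component of the fiber product of $M$ and $G$ over $\Gamma\backslash G$.

Assume (2), and let $U$ be the Picard--Vessiot cover, with group $\Gamma=\Gal(\rec)$. By Corollary~\ref{c:min} there is $f\colon U\to G$ with $\Lie G=\g$, $f(x_0)=1$ and $f^*\theta=\omega$. Each $\gamma\in\Gamma$ preserves $\omega$, so $f\circ\gamma=c_\gamma f$ with $c_\gamma\in G$. The map $\gamma\mapsto c_\gamma$ is a homomorphism. Since $\Ad\circ f=a$, we have $\Ad c_\gamma=\gamma$, so it is injective. The \'etale map $f$ then descends to the map required in (3).
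\end{proof}

\begin{Corollary}\label{c:cases}
Assume $\gal(\rec)=\{0\}$.
\begin{itemize}\itemsep=0pt
\item[$(a)$] If $\g$ is centerless, then $\delta(M,\omega)=0$.
\item[$(b)$] If $\g=[\g,\g]$, then $(M,\omega)$ is isogenous to an algebraic group if and only if the monodromy $\mu$ has finite image.
\end{itemize}
\end{Corollary}

\begin{proof}
(a) The triple $(\bar G,\ad^{-1},a)$ is a primitive of dimension $\dim\g$.

(b) No nonzero element of $\langle\omega\rangle$ is closed, so $\delta=\dim S$. Now $S=0$ if and only if $\mu_\Q=0$, and $H_1(U,\Z)$ is finitely generated.
\end{proof}

\subsection{Classification of the parallelisms with finite Galois group}

Call a primitive $(G,\pi,f)$ \emph{reduced} if $f(U)$ generates $G$ and $\ker\pi$ contains the Lie algebra of no algebraic subgroup of positive dimension.

\begin{Lemma}\label{l:red}
A primitive is reduced if and only if its dimension is $\dim\g+\delta(M,\omega)$. In that case $\Psi$ is an isomorphism onto $\g^\sharp$, and the subgroup $G_2\subset G\times G^\sharp$ generated by $(f,f^\sharp)(U)$ maps by isogenies onto $G$ and $G^\sharp$.
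\end{Lemma}

\begin{proof}
Suppose that $\dim G=\dim\g^\sharp$. The subgroup generated by $f(U)$ gives a primitive, so it is $G$ by Proposition~\ref{p:lower}. The image of $\Psi$ contains $\g^\sharp$, so $\Psi$ is an isomorphism onto $\g^\sharp$ and $\ker\pi$ is central. A connected algebraic subgroup $K$ with $\Lie K\subset\ker\pi$ is then central, and $G/K$ gives a primitive. Hence $K$ is trivial.

Conversely, let the primitive be reduced. By Lemma~\ref{l:gen}, the values of $f^*\theta$ generate $\Lie G$. Therefore $\Psi(\Lie G)=\g^\sharp$, and $\Lie G_2$ is the graph of $\Psi$. The kernel of $G_2\to G^\sharp$ is an algebraic subgroup of $G$ with Lie algebra $\ker\Psi\subset\ker\pi$. Thus $\ker\Psi=0$, and both projections of $G_2$ are isogenies.
\end{proof}

\begin{Definition}
A \emph{reduced triple} $(G,\pi,X)$ of type $\g$ consists of:
\begin{itemize}\itemsep=0pt
\item[(i)] a connected algebraic group $G$;
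\item[(ii)] a surjective morphism $\pi\colon\Lie G\to\g$ whose kernel contains the Lie algebra of no algebraic subgroup of positive dimension;
\item[(iii)] a closed subvariety $X\subset G$, contained in no coset of a proper algebraic subgroup, on which $\pi\circ\theta$ restricts to a rational parallelism.
\end{itemize}
\emph{Equivalence} of triples is generated by left translations of $X$, and by isogenies $G\to G'$ that are compatible with $\pi$, $\pi'$ and map $X$ onto $X'$.
\end{Definition}

\begin{Theorem}\label{th:class}
The map $(G,\pi,X)\mapsto(X,\pi\circ\theta|_X)$ induces a bijection from the equivalence classes of reduced triples of type $\g$ to the isogeny classes of rational parallelisms of type $\g$ with $\gal(\rec)=\{0\}$. The kernel of $\pi$ is central, and the codimension of $X$ in $G$ is the defect.
\end{Theorem}

\begin{proof}
Equivalent triples give isogenous parallelisms. After a translation, the inclusion of a suitable open subset of $X$ in $G$ is a reduced primitive. So $\gal(\rec)=\{0\}$ by Lemma~\ref{l:split}, and the last assertion follows from Lemmas~\ref{l:sharp} and~\ref{l:red}.

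Given $(M,\omega)$ and a splitting cover $U$, let $X^\sharp$ be the closure of $f^\sharp(U)$. By Lemma~\ref{l:red}, $(G^\sharp,\pr,X^\sharp)$ is a reduced triple, and its parallelism is isogenous to $(M,\omega)$. This proves surjectivity.

Suppose that two triples give isogenous parallelisms. After translations, they give two reduced primitives on a common cover $U$. Each of the two triples is equivalent to $(G^\sharp,\pr,X^\sharp)$, by means of the group $G_2$ of Lemma~\ref{l:red} and the closure of $(f,f^\sharp)(U)$ in it. This proves injectivity.
\end{proof}

A variety with two commuting rational parallelisms has $\Gal(\rec)=\{1\}$. So Theorem~\ref{th:class} extends \cite[Corollary~4.7]{BC} to all Lie algebras.

\subsection{The role of the center}

\begin{Proposition}\label{p:sharp}
There is a rational parallelism of type $\g$ with $\gal(\rec)=\{0\}$ if and only if $\ad\g$ is an algebraic subalgebra of $\mathfrak{gl}(\g)$. If this holds and $\z\ne0$, then for every $d\ge0$ there is a rational parallelism of type $\g$ on $\C^{\dim\g}$ with $\Gal(\rec)=\{1\}$ and defect $d$.
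\end{Proposition}

\begin{proof}
Necessity was noted after Lemma~\ref{l:gen}, and $(G_0,\theta)$ shows sufficiency.

Let $0\ne Z\in\z$. By Lemma~\ref{l:goto}, $G_0\simeq\bar G\times\z$ as a variety. So there is a regular function $t$ on $G_0$ with $t(1)=0$ whose derivative along the invariant vector field $Z$ is $1$. Choose $c_1,\dots,c_d\in\C$ such that $1,c_1,\dots,c_d$ are linearly independent over $\Q$, and put
\[
\omega=\theta+Z\,w(t)\,\dd t,\qquad w(t)=\sum_{j=1}^d\frac{c_j}{t-j}.
\]
This form satisfies the Maurer--Cartan equation, and its determinant relative to $\theta$ is $1+w(t)$. So it is a rational parallelism on the rational variety $G_0$, regular at $x_0=1$. The map $a=\Ad$ solves \eqref{eq:adj}, hence $\Gal(\rec)=\{1\}$. The map $g\mapsto\big(g,1-t(g)/1,\dots,1-t(g)/d\big)$ to $G_0\times\mathbf G_m^d$ gives a primitive, so $\delta\le d$.

By Lemma~\ref{l:mon}(b) the periods of $w(t)\,\dd t$ vanish on $\ker\mu_\Q$. The $c_j$ being independent over $\Q$, the same holds for each $\dd t/(t-j)$. By (A2), the character of $\Alb U$ defined by $1-t/j$ is then trivial on $B$, and so $\dd t/(t-j)\in\Lambda$. Suppose that $\sum b_j\,\dd t/(t-j)=\lambda\circ\omega$ with $\lambda\in\g^*$. Evaluating on the vector field $Z$ gives
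\[
\sum_j\frac{b_j}{t-j}=\lambda(Z)\big(1+w(t)\big).
\]
Letting $t\to\infty$ we get $\lambda(Z)=0$, and then all $b_j=0$. Thus $\delta\ge d$.
\end{proof}

Hence the condition $\gal(\rec)=\{0\}$ alone characterizes algebraic groups only when $\g$ is centerless, or when no parallelism of type $\g$ satisfies it.

\section{Infinitesimally homogeneous varieties}\label{s:hom}

Let $\s$ be a finite-dimensional Lie algebra of rational vector fields that spans the tangent space of $M$ at a general point. We shrink $M$ so that it is smooth and $\s$ is regular and transitive at every point. Two such pairs are \emph{isogenous} if their Lie algebras have the same pull-back to a common \'etale cover.

For a connected algebraic group $G$ and an algebraic subgroup $H$, the \emph{fundamental} vector fields of $H\backslash G$ are the projections of the left invariant ones. We call $(M,\s)$ \emph{algebraizable} if it is isogenous to some $(H\backslash G,\s')$ where $\s'$ consists of fundamental fields. It is \emph{isogenous to a homogeneous space} if $\s'$ can be taken to be the Lie algebra of all fundamental fields. For instance, the parallelism $\langle\partial_x+y\partial_y+\sqrt2\,z\partial_z,\ \partial_y,\ \partial_z\rangle$ of \cite[Example~2.6]{BC} has the first property and not the second. A birational variant of the first property is studied for surfaces in \cite{MN}.

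\subsection{The Picard--Vessiot parallelism}

For $X\in\s$, define a vector field on $M\times\GL(\s)$ by
\[
\widehat X(x,g)=\big(X(x),\ g\circ\ad X\big).
\]
The map $X\mapsto\widehat X$ is a morphism of Lie algebras. If $\widehat X$ vanishes at a point, then $X$ is central and has a zero, so $X=0$ by transitivity. Thus $\widehat\s$ defines a regular foliation of rank $\dim\s$, invariant under left translations of $\GL(\s)$. Let $\mathcal L$ be the leaf through $(x_0,1)$ and $P$ its Zariski closure, and put
\[
\Gal(M,\s)=\{\gamma\in\GL(\s)\colon\gamma P=P\}.
\]
If $\s$ is a parallelism, the leaves are the graphs of the solutions of \eqref{eq:adj}, and this group is $\Gal(\rec)$.

\begin{Lemma}\label{l:P}
The variety $P$ is smooth, and the fibers of $P\to M$ are the orbits of $\Gal(M,\s)$. The Lie algebra $\cc$ of rational vector fields on $P$ that commute with $\widehat\s$ is a parallelism of $P$. Its isogeny class depends only on that of $(M,\s)$.
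\end{Lemma}

\begin{proof}
Integral curves of $X$ lift to integral curves of $\widehat X$, since the lifting equation is linear. So every leaf projects onto $M$, and every leaf is a translate $\gamma\mathcal L$. The set $P$ is irreducible, and is a union of leaves because its ideal is stable under $\widehat\s$. If $\gamma\mathcal L$ meets $P$, then $\gamma P\subset P$, and so $\gamma P=P$.

It follows that $\Gal(M,\s)$ acts transitively on each fiber of $P\to M$, and on the set of leaves in $P$. In particular all these leaves are Zariski dense in $P$. The singular locus of $P$ is invariant under this group and under the flows of $\widehat\s$, so it is empty.

The infinitesimal generators of $\Gal(M,\s)$ lie in $\cc$ and span the tangent spaces of the fibers. For $Y\in\s$, consider the function $u(x,g)=g^{-1}Y$, with values in $\s$, and the vector field $\widehat u$ whose value at a point $m$ is $\widehat{u(m)}(m)$. We have $\widehat X(u)=-[X,u]$, so
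\[
\big[\widehat X,\widehat u\big]=\widehat{\widehat X(u)}+\widehat{[X,u]}=0 .
\]
These fields span the tangent spaces of the leaves. Hence $\cc$ contains a basis of the rational vector fields on $P$. The coefficients of any element of $\cc$ in this basis are first integrals of $\widehat\s$. They are constant because the leaves are dense. So $\cc$ is a parallelism.

A change of base point translates $P$. If $M'\to M$ is \'etale, the corresponding variety $P'$ lies in $M'\times_MP$. It dominates $P$, because its image contains an open piece of a leaf. The pull-back of $\cc$ to $P'$ commutes with $\widehat\s$, so it is $\cc'$.
\end{proof}

In particular $\dim P=\dim M+\dim\Gal(M,\s)\ge\dim\s$. If equality holds, $\widehat\s$ is a parallelism of $P$ that commutes with $\cc$. Then the reciprocal connection of $\cc$ is trivial, $\delta(P,\cc)$ is defined, and $\cc\simeq\s$ by \cite[Lemma~3.4]{BC}.

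\subsection{The criterion for homogeneous spaces}

\begin{Theorem}\label{th:homog}
Let $\s$ be any transitive finite-dimensional Lie algebra of rational vector fields on $M$.
\begin{itemize}\itemsep=0pt
\item[$(a)$] $(M,\s)$ is algebraizable if and only if the parallelism $(P,\cc)$ satisfies $\gal(\rec)=\{0\}$ and $\delta(P,\cc)=0$.
\item[$(b)$] $(M,\s)$ is isogenous to a homogeneous space if and only if $\dim\Gal(M,\s)=\dim\s-\dim M$ and $\delta(P,\cc)=0$. The second condition follows from the first if $\s$ is centerless.
\end{itemize}
\end{Theorem}

\begin{proof}
By Theorem~\ref{th:main}, the conditions in (a) say that $(P,\cc)$ is isogenous to an algebraic group. Those in (b) say that, in addition, $\dim P=\dim\s$. The last sentence of (b) is Corollary~\ref{c:cases}(a).

\emph{Necessity.} By Lemma~\ref{l:P} we may assume that $M=H\backslash G$, that $G$ acts faithfully, and that $\s\subset\Lie G$. Replace $G$ by the smallest algebraic subgroup whose Lie algebra contains $\s$, and $M$ by the open orbit of this subgroup. Let $H$ be the stabilizer of $x_0$. The analytic subgroup with Lie algebra $\s$ is now Zariski dense in $G$, so $\Ad G$ preserves $\s$. The map
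\[
\iota\colon\ G\to M\times\GL(\s),\qquad g\mapsto\big(Hg,\ \Ad g|_\s\big),
\]
sends the left invariant field $X\in\s$ to $\widehat X$. Hence $\iota(G)$ is dense in $P$.

If $\iota(g)=\iota(g')$, then $g'g^{-1}$ lies in $H$ and centralizes $\s$. It is therefore central in $G$ and fixes a point of $M$, so it is trivial. Thus $\iota\colon G\to P$ is birational. The right invariant vector fields commute with $\s$, so they correspond to $\cc$, and the inversion of $G$ turns them into the left invariant ones. If $\s=\Lie G$, we also get $\dim P=\dim\s$.

\emph{Sufficiency.} Let $Q\to P$ be a cover and $f\colon Q\to G$ an \'etale map under which $\cc$ corresponds to the left invariant fields. Let $\mathfrak l\subset\cc$ be the Lie algebra of infinitesimal generators of $\Gal(M,\s)$. On a component of a fiber of $Q\to M$, the values of $f^*\theta$ span $\mathfrak l$. By Lemma~\ref{l:gen}, applied after a left translation, $\mathfrak l$ is the Lie algebra of an algebraic subgroup $H\subset G$.

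Compose $f$ with the inversion of $G$. Then $\cc$ corresponds to the right invariant fields, and $\mathfrak l$ to those tangent to the cosets $Hg$. The fields of $\widehat\s$ commute with $\cc$, so they correspond to a Lie algebra $\s'$ of left invariant fields.

The differentials of the submersions $Q\to M$ and $Q\to H\backslash G$ have the same kernel. So the closure of the image of $Q$ in $M\times(H\backslash G)$ is generically finite and dominant over both factors. It identifies $\s$ with the projection of $\s'$, and is the required isogeny. If $\dim P=\dim\s$, then $\s'=\Lie G$.
\end{proof}

\begin{Remark}
Let $\s_x$ be the isotropy algebra at $x$, and $\mathfrak h=\s_{x_0}$. The closed conditions $g\in\Aut(\s)$ and $g(\s_x)=\mathfrak h$ hold on $\mathcal L$, hence on $P$. So $\Gal(M,\s)$ consists of automorphisms of $\s$ that preserve $\mathfrak h$. The first condition of (b) therefore holds as soon as every derivation of $\s$ that preserves $\mathfrak h$ lies in $\ad\mathfrak h$. This is the case under the hypotheses of \cite[Theorem~5.12]{BC}, and also when $\s$ is complete and $\mathfrak h$ is self-normalizing, as in \cite{CLPT}.
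\end{Remark}

\subsection{Lie pseudogroups}

Let $\mathcal G$ be a transitive finite-dimensional $\mathcal D$-groupoid on $M$, in the sense of \cite[Section~2]{ABC}. Its infinitesimal generators are the horizontal sections of a flat connection $\nabla^{\Lie(\mathcal G)}$. If the Galois group of this connection is finite, they form a transitive Lie algebra $\s$ of rational vector fields on an \'etale cover $M'$. Let $(P,\cc)$ be the parallelism attached to $(M',\s)$.

\begin{Corollary}
The infinitesimal generators of $\mathcal G$ correspond under an isogeny to the fundamental fields of a homogeneous space if and only if $\Gal\big(\nabla^{\Lie(\mathcal G)}\big)$ is finite and $\delta(P,\cc)=0$.
\end{Corollary}

\begin{proof}
Finiteness is necessary, since the generators must be algebraic. Assume it. The germs $\varphi\colon(M',x_0)\to M'$ that lift elements of $\mathcal G$ are determined by a finite jet, and form an algebraic set of dimension $\dim\s$. The map $\varphi\mapsto\big(\varphi(x_0),\varphi^*|_\s\big)$ is algebraic. Its image contains $\mathcal L$, since composing $\varphi$ with the flow of $X$ moves the image point along $\widehat X$. Hence $\dim P=\dim\s$, and Theorem~\ref{th:homog}(b) applies.
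\end{proof}

\section{Reduction modulo primes}\label{s:arith}

Let $M$, $\g$ and $\omega$ be defined over a number field, and let $X_1,\dots,X_r$ be a basis of the vector fields of the parallelism. These data can be reduced modulo almost every prime $\mathfrak p$, of residue characteristic $p$. We say that $\omega$ is \emph{$p$-closed} if, for almost all $\mathfrak p$, each derivation $X_i^p$ is a linear combination of the $X_j$ with constant coefficients. This property is not affected by passing to a cover or to a larger number field.

Grothendieck's conjecture over number fields states that a flat connection defined over a number field, whose $p$-curvature vanishes for almost all $\mathfrak p$, has finite Galois group. We use two known results.
\begin{itemize}\itemsep=0pt
\item[(B1)] Let $G$ be an algebraic group over a number field, and $\mathfrak k\subset\Lie G$ a subalgebra defined over that field. If $\mathfrak k$ is stable under $p$-th powers modulo almost all $\mathfrak p$, it is the Lie algebra of an algebraic subgroup \cite[Theorem~2.3]{Bost}.
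\item[(B2)] Grothendieck's conjecture over number fields holds for connections with solvable structure group (Chudnovsky--Chudnovsky \cite{CC}, Andr\'e \cite{An}, Bost \cite[Theorem~2.9]{Bost}).
\end{itemize}

\begin{Theorem}\label{th:arith}
A rational parallelism defined over a number field is isogenous to an algebraic group if and only if it is $p$-closed and $\gal(\rec)=\{0\}$. If $\g$ is solvable, the second condition follows from the first.
\end{Theorem}

\begin{proof}
Assume $\gal(\rec)=\{0\}$; we show that $\delta=0$ if and only if $\omega$ is $p$-closed. A primitive of smallest dimension is defined, together with its cover, over a finitely generated $\overline\Q$-algebra. Specializing at a general closed point gives a primitive $(G,\pi,f)$ of the same dimension, defined over a number field. By Lemmas~\ref{l:sharp} and~\ref{l:red} it is reduced, $\mathfrak k=\ker\pi$ is central of dimension $\delta$, and the values of $f^*\theta$ span $\Lie G$.

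Let $K_1,\dots,K_\delta$ be a basis of $\mathfrak k$. Since $\omega(X_i)$ is constant, we can write
\[
f^*\theta(X_i)=A_i+\sum_j\kappa_{ij}K_j,\qquad A_i\in\Lie G,\qquad\kappa_{ij}(x_0)=0,
\]
with regular functions $\kappa_{ij}$ on $U$. The $A_i$ span a complement of $\mathfrak k$. So the vectors $(\kappa_{ij}(x))_j$, as $i$ and $x\in U(\overline\Q)$ vary, span $\overline\Q^{\,\delta}$.

Reduce modulo $\mathfrak p$. The automorphism $(x,g)\mapsto(x,gf(x))$ of $U\times G$ sends a vector field $X$ of $U$ to $X+f^*\theta(X)$, where $\Lie G$ acts by left invariant fields. It commutes with $p$-th powers, so
\[
X_i^p+f^*\theta(X_i^p)=\Big(X_i+A_i+\sum_j\kappa_{ij}K_j\Big)^p .
\]
The field $A_i$ commutes with the other terms, and $X_i$ normalizes the abelian Lie algebra $\mathcal O(U)\otimes\mathfrak k$. By Jacobson's formula the right-hand side is
\[
X_i^p+A_i^p+\sum_j\kappa_{ij}^pK_j^p+\sum_jX_i^{p-1}(\kappa_{ij})K_j .
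\]
Subtracting $X_i^p$ and applying $\pi$, we obtain
\begin{equation}\label{eq:p}
\omega(X_i^p)=\pi(A_i^p)+\sum_j\kappa_{ij}^p\,\pi(K_j^p).
\end{equation}

If $\delta=0$, this is constant and $\omega$ is $p$-closed. Conversely, suppose that \eqref{eq:p} is constant. The sum in it vanishes at $x_0$, so it vanishes identically. Choose $\delta$ of the vectors $(\kappa_{ij}(x))_j$ with determinant $\Delta\neq0$. The matrix of the $p$-th powers of their entries has determinant $\Delta^p$, which is nonzero modulo almost all primes. Hence $\pi(K_j^p)=0$ for all $j$. Since $\mathfrak k$ is abelian, it is stable under $p$-th powers. By (B1) it is algebraic, and so it is zero because the primitive is reduced. With Theorem~\ref{th:main}, this proves the first assertion.

Finally, let $\omega$ be any $p$-closed parallelism. Modulo almost all primes,
\[
\big(\rec_{X_i}\big)^p=(\ad X_i)^p=\ad\big(X_i^p\big)=\rec_{X_i^p},
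\]
so the $p$-curvature of $\rec$ vanishes. If $\g$ is solvable, $\dd+\ad\omega$ is triangular in a suitable basis of $\g$, and (B2) gives $\gal(\rec)=\{0\}$.
\end{proof}

\begin{Proposition}
The following statements are equivalent:
\begin{itemize}\itemsep=0pt
\item[$(1)$] every $p$-closed rational parallelism over a number field is isogenous to an algebraic group;
\item[$(2)$] Grothendieck's conjecture holds over number fields.
\end{itemize}
\end{Proposition}

\begin{proof}
The end of the previous proof gives (2)$\Rightarrow$(1).

Assume (1). Consider a flat system $F^{-1}\dd F=\xi$ on a smooth variety $N$ over a number field, with vanishing $p$-curvatures. Let $x_1,\dots,x_m$ be \'etale coordinates at an algebraic point $b$, none of them zero at $b$. Add to $\xi$ the diagonal block $(\dd x_1/x_1,\dots,\dd x_m/x_m,0)$. The $p$-curvatures still vanish, and now $\xi_b\colon T_bN\to\mathfrak{gl}_n$ is injective. Let $C$ be a complement of its image, defined over $\overline\Q$, and $Y=\GL_n\cap(1+C)$. On $N\times Y$ the form
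\[
\omega=g^{-1}\xi g+g^{-1}\dd g
\]
is locally $(Fg)^*\theta$, and it is invertible at $(b,1)$. So it is a rational parallelism of type $\mathfrak{gl}_n$.

Modulo almost every prime, the system has an invertible rational solution $F$, by Cartier's theorem \cite[Theorem~5.1]{Ka}. The reduction of $\omega$ is then the pull-back of $\theta_{\GL_n}$ by a generically \'etale map, so $\omega$ is $p$-closed. By (1) and Theorem~\ref{th:main}, the solutions of \eqref{eq:adj} are algebraic. Thus $\Ad F$ is algebraic, where $F$ is now the local analytic solution with $F(b)=1$. The last diagonal entry of $F$ is $1$, so $F$ itself is algebraic.
\end{proof}

\appendix

\section{Semi-abelian varieties}\label{app}

A semi-abelian variety is an algebraic group that is an extension of an abelian variety by a torus. We have used the following classical facts.

\begin{itemize}
\item[(A1)] A smooth quasi-projective variety $U$ with a base point has a quasi-Albanese map $\alb_U\colon U\to\Alb U$, universal among pointed morphisms to semi-abelian varieties. Its image generates $\Alb U$, and it induces an isomorphism on $H_1(\,\cdot\,,\Q)$ \cite{Se,Ii,Fu}.

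\item[(A2)] Connected algebraic subgroups and quotients of semi-abelian varieties are semi-abelian \cite{Fu}. A semi-abelian variety is the quotient of its Lie algebra by its first homology group, which spans the Lie algebra over $\C$. Consequently $H_1(\,\cdot\,,\Q)$ turns isogenies into isomorphisms and short exact sequences into short exact sequences, and a homomorphism that is zero on $H_1(\,\cdot\,,\Q)$ is zero.

\item[(A3)] A morphism of varieties from a connected algebraic group to a semi-abelian variety that sends $1$ to $0$ is a homomorphism \cite[Section~5.4]{Br}.

\item[(A4)] Every semi-abelian variety $S$ has a commutative extension $S^\natural$ by a vector group such that every class in $H^1(S^\natural,\C)=H^1(S,\C)$ is represented by a unique invariant form on $S^\natural$. For an abelian variety $A$, this is the universal vector extension $A^\natural$ \cite{MM}, \cite[Section~10.1]{De}. If $S$ is an extension of $A$ by a torus $T$, take $S^\natural=S\times_AA^\natural$. It is an extension of $A^\natural$ by $T$, and the property passes from $T$ and $A^\natural$ to $S^\natural$ by the five lemma.

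\item[(A5)] On a smooth affine variety, a closed regular $1$-form without periods is the differential of a regular function \cite{Gr}.
\end{itemize}

\end{document}
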